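\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kref}{\kappa_{\mathrm{ref}}}
\newcommand{\ktri}{\kappa^C_{\textup{3-cyc}}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Classification of Degree-One\\ Rational Cherednik Algebras for the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
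\maketitle

\begin{abstract}
Degree-one rational Cherednik algebras are Drinfeld orbifold algebras for the symmetric group acting on two copies of its permutation or standard representation. Foster-Greenwood and Kriloff classified those whose relations have linear part supported only on or only off the identity. We give a short proof of their classification that treats both representations at once. On the identity, three evaluations of a Jacobi sum give all $22$ defining equations, in a form independent of the rank. Off the identity, a change of basis shows that the relations are those of classical Dunkl--Heckman operators, and Lagrange interpolation at three points replaces the case analysis of obstructions.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 16S80; 16S35; 20B30
\end{abstract}

\section{Introduction}

When a finite group $G$ acts linearly on a complex vector space $V$, the skew group algebra $S(V)\#G$ is generated by $G$ and by vectors of $V$ that commute with each other. One deforms it by prescribing nonzero commutators while insisting on a Poincar\'e--Birkhoff--Witt (PBW) basis. The parameter map that records the commutators has a polynomial degree and a support in $G$, and deformations are sorted by these two invariants.

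Commutators of degree zero lead to the graded Hecke algebras of Drinfeld~\cite{Drinfeld}. For a reflection group acting on the sum of its reflection representation and the dual, these are the rational Cherednik algebras~\cite{EG}. Commutators of degree at most one lead to the Drinfeld orbifold algebras of Shepler and Witherspoon~\cite{SW}. Their PBW conditions are quadratic in the parameter map, which makes classification harder.

Let $W=\CC^n$ be the permutation representation of $S_n$ and $\hh\subset W$ the standard representation. Foster-Greenwood and Kriloff treated $V=W$ in~\cite{FGK1} and obtained the following results for the doubled representations in~\cite{FGK}. The terminology is recalled in Section~\ref{sec:prelim}.

\begin{Theorem}[{\cite[Theorem~1.1]{FGK}}]\label{thA}
Let $S_n$ $(n\geq3)$ act on $W^*\oplus W$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The Lie orbifold algebra maps are exactly the members of a $17$-parameter family that satisfy $22$ homogeneous quadratic equations.
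\item[$(2)$] The Drinfeld orbifold algebra maps with linear part supported only off the identity are exactly the members of a seven-parameter family that satisfy four homogeneous quadratic equations in six of the parameters.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{\cite[Theorem~1.2]{FGK}}]\label{thB}
Let $S_n$ $(n\geq3)$ act on $\hh^*\oplus\hh$. Every Lie orbifold algebra map has zero linear part. There is a three-parameter family of Drinfeld orbifold algebra maps with linear part supported only off the identity, and it contains every such map whose linear part is nonzero.
\end{Theorem}

The families and equations appear in Theorems~\ref{thm:Lie} and~\ref{thm:off}, and Section~\ref{sec:algebras} matches their parameters with those of~\cite{FGK}.

The only earlier proof we know is the original one~\cite[Sections~3--6]{FGK}. It finds candidate maps with the help of Hochschild cohomology and evaluates the obstructions on triples of basis vectors, case by case, for products of transpositions and $3$-cycles. It then passes to $\hh^*\oplus\hh$ by an extension theorem and an elimination of parameters.

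We write both representations as $(\hh\otimes U)\oplus Z$, where $U$ is a plane and $Z$ is a trivial representation of dimension two or zero. This has three effects. First, Theorem~\ref{thB} becomes the case $Z=0$ and needs no separate argument. Second, an invariant bracket on $\hh\otimes U$ is the area form of $U$ times a symmetric expression on $\hh$, so the Jacobi identity takes a few lines. Third, off the identity the linear part singles out a vector of $U$. After that vector is moved to a coordinate axis, half of the generators commute and the others can be realized as Dunkl-type operators. This gives the PBW property directly, and no obstruction is ever evaluated at a product of two nontrivial permutations. The only result we use without proof is the general PBW criterion of~\cite{SW}, which is also the starting point of~\cite{FGK}.

The tools are not new. The operators in Section~\ref{sec:off} combine classical limits of the rational operators of Dunkl~\cite{Dunkl} and the noncommuting trigonometric operators of Heckman~\cite{Heckman}; see also~\cite{Polychronakos} and~\cite[Section~3]{Opdam}. Computing their commutators through a classical Yang--Baxter expression goes back to Cherednik~\cite{Cherednik}, and deducing a PBW theorem from such operators is standard~\cite[Section~3.2]{EM}. Lemma~\ref{lem:off} is the usual argument for graded Hecke algebras~\cite{Drinfeld,EG,RS}, whose availability is noted in~\cite{FGK}. The product on $\hh$ in Lemma~\ref{lem:on} was studied by Griess and Harada; see~\cite[Appendix]{DG} and~\cite[Section~3]{Fox}. Our contribution is to recognize these structures in the algebras of~\cite{FGK} and to base the classification on them.

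Section~\ref{sec:prelim} states the PBW criterion and Section~\ref{sec:pre} lists the candidate maps. Sections~\ref{sec:Lie} and~\ref{sec:off} treat linear parts on and off the identity. Section~\ref{sec:algebras} deduces Theorems~\ref{thA} and~\ref{thB} and, as by-products, settles a question and two dimension conjectures from~\cite{FGK}.

\section{Preliminaries}\label{sec:prelim}

Here $G$ is any finite group acting linearly on a finite-dimensional complex vector space $V$. We write ${}^gv$ for the action, $V^g$ for the fixed space of $g$, and $\cyc$ for a sum over the three cyclic permutations of $v_1,v_2,v_3$. In a skew group algebra, $gv={}^gv\,g$.

\subsection{Drinfeld orbifold algebras}

A \emph{$2$-cochain} will mean a sum $\kappa=\sum_{g\in G}\kappa_gg$ of linear maps $\kappa_g\colon\bigwedge^2V\to V\oplus\CC$. Its \emph{linear part} $\kappa^L$ and \emph{constant part} $\kappa^C$ have components with values in $V$ and in $\CC$, respectively. It is \emph{invariant} if ${}^h(\kappa_g(v,w))=\kappa_{hgh^{-1}}({}^hv,{}^hw)$ for all $g,h\in G$ and $v,w\in V$. It is \emph{supported only on the identity} if $\kappa_g=0$ for $g\neq1$, and \emph{only off the identity} if $\kappa_1=0$. The algebra
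\[
\mathcal H_\kappa=T(V)\#G/\langle vw-wv-\kappa(v,w)\mid v,w\in V\rangle
\]
is a \emph{Drinfeld orbifold algebra} if $\gr\mathcal H_\kappa\cong S(V)\#G$. Equivalently, for a basis $v_1,\dots,v_N$ of $V$, the spanning set of ordered monomials $v_1^{k_1}\cdots v_N^{k_N}g$ is linearly independent in $\mathcal H_\kappa$.

\subsection{Drinfeld orbifold algebra maps}

For $2$-cochains $\mu$ and $\nu$ with $\nu$ linear, put
\begin{align*}
\psi(\mu)_g(v_1,v_2,v_3)&=\cyc\mu_g(v_2,v_3)({}^gv_1-v_1)\in S(V),\\
\phi(\mu,\nu)_g(v_1,v_2,v_3)&=\cyc\sum_{h\in G}\mu_{gh^{-1}}\big(v_1+{}^hv_1,\nu_h(v_2,v_3)\big).
\end{align*}

\begin{Definition}[{\cite[Definition~2.1]{FGK}}]
A $2$-cochain $\kappa$ is a \emph{Drinfeld orbifold algebra map} if
\begin{gather}
\im\kappa^L_g\subseteq V^g\quad\text{for all }g\in G,\label{c0}\\
\kappa\text{ is invariant},\label{c1}\\
\psi(\kappa^L)=0,\label{c2}\\
\phi(\kappa^L,\kappa^L)=2\psi(\kappa^C),\label{c3}\\
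\phi(\kappa^C,\kappa^L)=0.\label{c4}
\end{gather}
It is a \emph{Lie orbifold algebra map} if moreover $\kappa^L$ is supported only on the identity.
\end{Definition}

\begin{Theorem}[{\cite[Theorem~3.1]{SW}}]\label{thm:SW}
The algebra $\mathcal H_\kappa$ is a Drinfeld orbifold algebra if and only if \eqref{c1}--\eqref{c4} hold.
\end{Theorem}

Condition~\eqref{c0} is a normalization: by~\cite[Theorem~7.2(ii)]{SW}, every Drinfeld orbifold algebra is isomorphic as a filtered algebra to one whose map satisfies it. As in~\cite{FGK}, classifying the algebras therefore means classifying the maps.

\subsection{Strategy}

Conditions \eqref{c0}--\eqref{c2} are linear in $\kappa$, and we solve them first. The linear cochains that satisfy them are called \emph{pre-Drinfeld orbifold algebra maps}. On the identity, the two \emph{obstructions} \eqref{c3} and~\eqref{c4} merge into one Jacobi identity. Off the identity, we construct one Drinfeld orbifold algebra for each candidate $\kappa^L$, so that Theorem~\ref{thm:SW} clears both obstructions for us. Finding the other constant parts is then a linear problem.

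\section{Pre-Drinfeld orbifold algebra maps}\label{sec:pre}

From now on $G=S_n$ with $n\geq3$. Write $s_{ij}$ for the transposition $(ij)$, so that $s_{ij}s_{jk}=(ijk)$. Give $W=\CC^n$ its standard basis $\epsilon_1,\dots,\epsilon_n$, the coordinatewise product with unit $\one$, and the form $\langle p,q\rangle=\frac1n\sum_ip_iq_i$. Then $\hh=\one^\perp$. Let $U$ be a plane with a nonzero alternating form $\omega$, and let
\[
V=(\hh\otimes U)\oplus Z,\qquad \dim Z\in\{0,2\},
\]
where $S_n$ acts trivially on $U$ and $Z$. Since $W$ and $\hh$ are self-dual, $Z=0$ gives $\hh^*\oplus\hh$, and $Z=\one\otimes U$ gives $W\otimes U\cong W^*\oplus W$. Throughout, $p,q,r\in\hh$, $u,u'\in U$, and $z,z'\in Z$. We abbreviate
\[
\bar u_i=\big(\epsilon_i-\tfrac1n\one\big)\otimes u .
\]

\subsection{Components on the identity}

Projecting the product of $W$ to $\hh$ gives a commutative product $p\circ q=pq-\langle p,q\rangle\one$. Expanding the definition shows that
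\begin{equation}\label{sym}
\langle p\circ q,r\rangle=\langle pqr,\one\rangle,\qquad
(p\circ q)\circ r+\langle p,q\rangle r=pqr-\langle pqr,\one\rangle\one ,
\end{equation}
so both left sides are symmetric in $p,q,r$. The product is nonzero, since
\begin{equation}\label{test}
p_0=\epsilon_1-\epsilon_2,\quad r_0=\epsilon_1+\epsilon_2-2\epsilon_3
\qquad\text{satisfy}\qquad \langle r_0,p_0\rangle=0,\quad r_0\circ p_0=p_0 .
\end{equation}

\begin{Lemma}\label{lem:on}
The equivariant bilinear maps $\hh\times\hh\to\CC$ and $\hh\times\hh\to\hh$ are the multiples of $\langle p,q\rangle$ and of $p\circ q$, respectively.
\end{Lemma}

\begin{proof}
The first claim is Schur's lemma. The second concerns invariant trilinear forms on $\hh$, each of which is the restriction of one on $W$. There are five $S_n$-orbits of index triples, so the invariant forms on $W$ are spanned by $\sum p_iq_ir_i$, the three forms of the type $(\sum p_i)(\sum q_jr_j)$, and $(\sum p_i)(\sum q_j)(\sum r_k)$. Only the first survives on $\hh$, where it equals $n\langle p\circ q,r\rangle$.
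\end{proof}

\subsection{Components off the identity}

For $i\neq j$, define an alternating form $\omega_{ij}=\omega_{ji}$ on $V$ by
\[
\omega_{ij}(p\otimes u,q\otimes u')=(p_i-p_j)(q_i-q_j)\,\omega(u,u'),\qquad \omega_{ij}(Z,V)=0 .
\]

\begin{Lemma}\label{lem:off}
Let $g\neq1$ and let $\mu_g\colon\bigwedge^2V\to V^g\oplus\CC$ be nonzero. Then $\psi(\mu)_g=0$ if and only if $g$ is a transposition $s_{ij}$ and $\mu_g$ is $\omega_{ij}$ times an element of $V^g\oplus\CC$.
\end{Lemma}

\begin{proof}
Write ${}^gv-v=\sum_{k=1}^d\xi_k(v)w_k$, where the $w_k$ form a basis of $(g-1)V$. The linear forms $\xi_k$ are independent. Since $S(V)=S(V^g)\otimes S((g-1)V)$, the equation $\psi(\mu)_g=0$ says that $\xi_k\wedge\mu_g=0$ for every $k$. This means that $\xi_1\wedge\dots\wedge\xi_d$ divides the $2$-form $\mu_g$. If $g$ is not a transposition, then $d\geq4$ and this is impossible. If $g=s_{ij}$, then $d=2$ and $\xi_1\wedge\xi_2$ is a nonzero multiple of $\omega_{ij}$.
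\end{proof}

\subsection{The linear and constant cochains}

\begin{Definition}[cochains on the identity]\label{def:on}
Take $e\in U$, $f\in Z$, $t\in\CC$, a linear map $z\mapsto D_z$ from $Z$ to $\operatorname{End}U$, and alternating bilinear maps $\{\,,\}\colon Z\times Z\to Z$ and $\tau\colon Z\times Z\to\CC$. Define $\kappa_1=\kappa_1^L+\kappa_1^C$ by
\begin{align*}
\kappa_1(p\otimes u,q\otimes u')&=\omega(u,u')\big((p\circ q)\otimes e+\langle p,q\rangle(f+t)\big),\\
\kappa_1(z,p\otimes u)&=p\otimes D_zu,\\
\kappa_1(z,z')&=\{z,z'\}+\tau(z,z').
\end{align*}
The constant part $\kappa_1^C$ involves only $t$ and $\tau$.
\end{Definition}

\begin{Definition}[cochains on transpositions]\label{def:ref}
For $\ell\in U$, $m\in Z$, and $c\in\CC$, define $\kref=\kref^L+\kref^C$ by
\[
\kref(v,w)=\sum_{i<j}\omega_{ij}(v,w)\,(\rho_{ij}+c)\,s_{ij},\qquad\text{where}\quad \rho_{ij}=\bar\ell_i+\bar\ell_j+m .
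\]
\end{Definition}

\begin{Proposition}\label{prop:pre}
The invariant $2$-cochains $\mu$ with $\im\mu_g^L\subseteq V^g$ for all $g$ and $\psi(\mu)=0$ are exactly the maps $\kappa_1+\kref$. The parameters are determined by $\mu$.
\end{Proposition}

\begin{proof}
The only condition on $\mu_1$ is invariance. By Lemma~\ref{lem:on},
\[
\mu_1(p\otimes u,q\otimes u')=(p\circ q)\otimes E(u,u')+\langle p,q\rangle E'(u,u')
\]
for unique bilinear maps $E$ and $E'$ with values in $U$ and $Z\oplus\CC$. These are alternating because $\mu_1$ is, so each is $\omega$ times a vector. Schur's lemma gives the other two lines of Definition~\ref{def:on}.

By Lemma~\ref{lem:off}, the rest of $\mu$ has the form $\sum_{i<j}\omega_{ij}\,\theta_{ij}s_{ij}$ with $\theta_{ij}=\theta_{ji}\in V\oplus\CC$. Invariance says that ${}^h\theta_{ij}=\theta_{h(i)h(j)}$. It thus amounts to choosing $\theta_{12}$ fixed by $S_2\times S_{n-2}$. The fixed space of this group in $\hh$ is the line through $\epsilon_1+\epsilon_2-\frac2n\one$, so $\theta_{12}=\rho_{12}+c$ for unique $\ell$, $m$, $c$.
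\end{proof}

\section{Lie orbifold algebra maps that deform $S(V)\#S_n$}\label{sec:Lie}

Let $\kappa=\kappa_1+\kref^C$. Its values lie in $V\oplus\CC S_n$, and
\[
\kref^C(p\otimes u,q\otimes u')=c\,\omega(u,u')\,C(p,q),\qquad\text{where}\quad C(p,q)=\sum_{i<j}(p_i-p_j)(q_i-q_j)s_{ij}.
\]
We determine when the alternating trilinear map
\[
J(v_1,v_2,v_3)=\cyc\kappa\big(\kappa_1^L(v_1,v_2),v_3\big)
\]
vanishes, according to the number of its arguments that lie in $\hh\otimes U$ and in $Z$.

\subsection{Three vectors in $\hh\otimes U$}

Since $\dim U=2$, it is enough to consider triples $(p\otimes u,q\otimes u',r\otimes u)$. Here $\kappa_1^L(r\otimes u,p\otimes u)=0$, so $J=\omega(u,u')\big(K(p,r)-K(r,p)\big)$, where
\begin{align*}
K(p,r)&=\kappa\big((p\circ q)\otimes e+\langle p,q\rangle f,\ r\otimes u\big)\\
&=\omega(e,u)\Big(\big((p\circ q)\circ r\big)\otimes e+\langle p\circ q,r\rangle(f+t)+c\,C(p\circ q,r)\Big)+\langle p,q\rangle\,r\otimes D_fu .
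\end{align*}
By~\eqref{sym}, the difference $K(p,r)-K(r,p)$ equals
\[
\big(\langle p,q\rangle r-\langle r,q\rangle p\big)\otimes\big(D_fu-\omega(e,u)e\big)
+c\,\omega(e,u)\big(C(p\circ q,r)-C(r\circ q,p)\big).
\]
The first summand lies in $V$ and the second in $\CC S_n$. For $p=q=p_0$ and $r=r_0$ from~\eqref{test}, the first bracket is $\frac2nr_0\neq0$, and the coefficient of $s_{12}$ in the last bracket is $-4$. Hence $J$ vanishes on all these triples if and only if
\begin{equation}\label{L1}
D_fu=\omega(e,u)\,e\quad\text{for all }u,\qquad c\,e=0 .
\end{equation}

\subsection{Two vectors in $\hh\otimes U$}

The value of $J$ on $(z,p\otimes u,q\otimes u')$ is
\[
\kappa(p\otimes D_zu,q\otimes u')+\kappa(p\otimes u,q\otimes D_zu')-\kappa\big(z,\kappa_1^L(p\otimes u,q\otimes u')\big).
\]
Because $\omega(D_zu,u')+\omega(u,D_zu')=(\tr D_z)\,\omega(u,u')$, this is $\omega(u,u')$ times
\[
(\tr D_z)\big((p\circ q)\otimes e+\langle p,q\rangle(f+t)+c\,C(p,q)\big)
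-(p\circ q)\otimes D_ze-\langle p,q\rangle\big(\{z,f\}+\tau(z,f)\big).
\]
Separate the components in $\hh\otimes U$, in $Z$, in $\CC$, and in the span of the transpositions. We find that $J$ vanishes on these triples if and only if, for all $z$,
\begin{equation}\label{L2}
D_ze=(\tr D_z)\,e,\qquad \{z,f\}=(\tr D_z)\,f,\qquad \tau(z,f)=(\tr D_z)\,t,\qquad (\tr D_z)\,c=0 .
\end{equation}

\subsection{At most one vector in $\hh\otimes U$}

We have $J(z,z',p\otimes u)=p\otimes\big(D_{\{z,z'\}}-D_zD_{z'}+D_{z'}D_z\big)u$, which gives the condition
\begin{equation}\label{L3}
D_{\{z,z'\}}=[D_z,D_{z'}]\quad\text{for all }z,z'.
\end{equation}
Triples in $Z$ impose nothing, as $\bigwedge^3Z=0$.

\subsection{Lie orbifold algebra maps}

\begin{Theorem}\label{thm:Lie}
The Lie orbifold algebra maps for $S_n$ $(n\geq3)$ acting on $V$ are exactly the maps $\kappa_1+\kref^C$ whose parameters satisfy \eqref{L1}--\eqref{L3}.
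\end{Theorem}

\begin{proof}
Let $\kappa$ be a Lie orbifold algebra map. The left side of~\eqref{c3} vanishes off the identity and the right side vanishes on it, so $\psi(\kappa^C)=0$. Proposition~\ref{prop:pre} now gives $\kappa=\kappa_1+\kref^C$. Conversely, any map of this form satisfies \eqref{c0}--\eqref{c2}, $\psi(\kappa^C)=0$, and $\phi(\kappa,\kappa^L)=-2J$. For such a map, \eqref{c3} and~\eqref{c4} are therefore the linear and constant parts of the equation $J=0$.
\end{proof}

\section{Drinfeld orbifold algebra maps that deform $S(V)\#S_n$}\label{sec:off}

Fix $\ell$, $m$, and $c$ as in Definition~\ref{def:ref}. The following is a basis-free form of the cochain found in~\cite[Definition~3.9]{FGK}. Here it will arise as a commutator of Dunkl-type operators.

\begin{Definition}[cochains on $3$-cycles]\label{def:tri}
Let $\ktri(Z,V)=0$ and
\[
\ktri(p\otimes u,q\otimes u')=\omega(\ell,u)\,\omega(\ell,u')\sum_{i,j,k\text{ distinct}}p_iq_j\big((ijk)-(kji)\big).
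\]
\end{Definition}

\subsection{Clearing both obstructions}

None of the definitions refers to a basis of $U$. We may therefore choose a basis $x,y$ with
\[
\omega(x,y)=1\qquad\text{and}\qquad \ell=\lambda x\quad\text{for some }\lambda\in\CC .
\]
Let $A=S(V)\big[(\bar x_i-\bar x_j)^{-1}: i\neq j\big]\#S_n$, a $\mathbb Z$-graded algebra containing $S(V)\#S_n$. In $A$ put
\[
F_{ij}=\frac{\rho_{ij}+c}{\bar x_i-\bar x_j},\qquad R_{ij}=F_{ij}s_{ij}=-R_{ji},\qquad Y_i=\bar y_i+\sum_{k\neq i}R_{ik}.
\]
Conjugation by $S_n$ permutes the indices of these elements.

\begin{Lemma}\label{lem:Y}
For $i\neq j$ we have $[Y_i,Y_j]=\lambda^2\sum_{k\neq i,j}\big((ijk)-(kji)\big)$.
\end{Lemma}

\begin{proof}
The terms of $[Y_i,Y_j]$ that involve $\bar y_i$ or $\bar y_j$ add up to $[R_{ij},\bar y_i+\bar y_j]=0$. Also, $R_{ik}$ commutes with $R_{jl}$ when the sets $\{i,k\}$ and $\{j,l\}$ are equal or disjoint. Thus
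\[
[Y_i,Y_j]=\sum_{k\neq i,j}\big([R_{ij},R_{jk}]+[R_{jk},R_{ki}]+[R_{ki},R_{ij}]\big).
\]
Since $R_{ij}R_{jk}=F_{ij}F_{ik}\cdot(ijk)$ and $R_{jk}R_{ij}=F_{ki}F_{kj}\cdot(kji)$, the $k$th summand is
\begin{equation}\label{YB}
\big(F_{ij}F_{ik}+F_{jk}F_{ji}+F_{ki}F_{kj}\big)\big((ijk)-(kji)\big).
\end{equation}
Let $\zeta=m+c$, and let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of $\bar x_i,\bar x_j,\bar x_k$. The numerator of $F_{ij}$ is $\lambda(\bar x_i+\bar x_j)+\zeta$, so
\[
F_{ij}F_{ik}=\frac{P(\bar x_i)}{(\bar x_i-\bar x_j)(\bar x_i-\bar x_k)},\qquad
P(T)=\lambda^2T^2+\lambda\zeta T+\big(\lambda^2\sigma_2+\lambda\zeta\sigma_1+\zeta^2\big).
\]
The polynomial $P$ is symmetric in $i,j,k$. By Lagrange interpolation at $\bar x_i,\bar x_j,\bar x_k$, the first factor in~\eqref{YB} is the coefficient of $T^2$ in $P$, namely $\lambda^2$.
\end{proof}

\begin{Proposition}\label{prop:exist}
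For all $\ell$, $m$, and $c$, the map $\kappa=\kref+\ktri$ is a Drinfeld orbifold algebra map.
\end{Proposition}

\begin{proof}
Define a linear map $\Phi\colon V\to A$ to be the identity on $V_0=(\hh\otimes x)\oplus Z$, and set
\[
\Phi(q\otimes y)=\sum_iq_iY_i=q\otimes y+\sum_{i<j}(q_i-q_j)R_{ij}.
\]
This map is equivariant, so it extends to a homomorphism $T(V)\#S_n\to A$ fixing $S_n$. The extension fixes all values of $\kappa$, since $\rho_{ij}\in V_0$. We check that $[\Phi(v),\Phi(w)]=\kappa(v,w)$, using $\omega(\ell,x)=0$ and $\omega(\ell,y)=\lambda$.

Both sides vanish if $v\in Z$ or if $v,w\in V_0$. Next, $p\otimes x-{}^{s_{ij}}(p\otimes x)=(p_i-p_j)(\bar x_i-\bar x_j)$, so
\[
[p\otimes x,\Phi(q\otimes y)]=\sum_{i<j}(p_i-p_j)(q_i-q_j)(\rho_{ij}+c)s_{ij}=\kappa(p\otimes x,q\otimes y).
\]
Finally, Lemma~\ref{lem:Y} gives
\[
[\Phi(p\otimes y),\Phi(q\otimes y)]=\sum_{i\neq j}p_iq_j[Y_i,Y_j]=\kappa(p\otimes y,q\otimes y).
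\]

Hence $\Phi$ descends to $\mathcal H_\kappa$. Each $R_{ij}$ has degree at most zero, so $\Phi$ sends an ordered monomial to the same monomial of $S(V)\#S_n$ plus terms of lower degree. The ordered monomials are therefore linearly independent in $\mathcal H_\kappa$, and Theorem~\ref{thm:SW} yields \eqref{c1}--\eqref{c4}. Condition~\eqref{c0} holds because $s_{ij}$ fixes $\rho_{ij}$.
\end{proof}

\subsection{Drinfeld orbifold algebra maps}

\begin{Theorem}\label{thm:off}
For $S_n$ $(n\geq3)$ acting on $V$, the Drinfeld orbifold algebra maps with linear part supported only off the identity are exactly the maps $\kref+\ktri+\kappa_1^C$ with
\begin{equation}\label{O}
t\,\ell=0,\qquad \tau(z,m)=0\quad\text{for all }z .
\end{equation}
\end{Theorem}

\begin{proof}
Let $\kappa$ be a Drinfeld orbifold algebra map with linear part supported only off the identity. Then $\kappa^L=\kref^L$ by Proposition~\ref{prop:pre}. By Proposition~\ref{prop:exist} with $c=0$, the map $\kref^L+\ktri$ satisfies~\eqref{c3} as well, so $\psi(\kappa^C-\ktri)=0$. Applying Proposition~\ref{prop:pre} again gives $\kappa=\kref+\ktri+\kappa_1^C$.

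Conversely, every map of this form satisfies \eqref{c0}--\eqref{c3}, by Proposition~\ref{prop:exist} and because $\psi(\kappa_1^C)=0$. Condition~\eqref{c4} is linear in $\kappa^C$ and holds for $\kref+\ktri$, so it reduces to $\phi(\kappa_1^C,\kref^L)=0$. This expression has components only at transpositions. The linear form $\eta=\kappa_1^C(\,\cdot\,,\rho_{ij})$ is $s_{ij}$-invariant, so the component at $s_{ij}$ is
\[
2\cyc\eta(v_1)\,\omega_{ij}(v_2,v_3).
\]
By invariance $\eta$ kills $v_2=\bar x_i-\bar x_j$ and $v_3=\bar y_i-\bar y_j$, and for these vectors the value is $8\eta(v_1)$. Thus the component vanishes if and only if $\eta=0$. Now
\[
\eta(p\otimes u)=\tfrac tn(p_i+p_j)\,\omega(u,\ell),\qquad \eta(z)=\tau(z,m),
\]
and $p_i+p_j$ is not identically zero on $\hh$ because $n\geq3$. So $\eta=0$ is equivalent to~\eqref{O}.
\end{proof}

\section{Descriptions of degree-one rational Cherednik algebras}\label{sec:algebras}

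It remains to specialize $Z$ and count. From here on $x,y$ is a fixed basis of $U$ with $\omega(x,y)=1$.

\subsection{Algebras for the doubled permutation representation}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $\dim Z=2$. In Theorem~\ref{thm:Lie}, the data $e$, $f$, $D$, $\{\,,\}$, $t$, $\tau$, $c$ comprise $2+2+8+2+1+1+1=17$ parameters. In coordinates, \eqref{L1}, \eqref{L2}, and~\eqref{L3} consist of $4+2$, $4+4+2+2$, and $4$ homogeneous quadratic equations, $22$ in all. In Theorem~\ref{thm:off}, the data $\ell$, $m$, $t$, $\tau$, $c$ comprise seven parameters, and~\eqref{O} consists of four homogeneous quadratic equations in the six other than $c$.
\end{proof}

\begin{Remark}\label{dictionary}
The families are those of~\cite[Theorems~4.1 and~5.9]{FGK}, after an invertible linear change of parameters. The generators there are $x_i=\epsilon_i\otimes x$ and $y_i=\epsilon_i\otimes y$, with sums $x_{[n]}$ and $y_{[n]}$. Group the parameters of~\cite[Definitions~3.7 and~3.8]{FGK} into vectors $d_k=a_kx+b_ky$, $d=ax+by$, and $d^\perp=a^\perp x+b^\perp y$. Then $c$ is unchanged, and
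\begin{align*}
e&=d_3-d_5-d_6, & f&=\one\otimes\big(e+n(d_4-d_7)\big),\\
D_{x_{[n]}}x&=-nd_1, & D_{x_{[n]}}y&=e+nd_6,\\
D_{y_{[n]}}y&=-nd_2, & D_{y_{[n]}}x&=-e-nd_5,\\
t&=n(\alpha-\beta), & \tau(x_{[n]},y_{[n]})&=n\big(\alpha+(n-1)\beta\big),\\
\ell&=d-d^\perp, & m&=\tfrac1n\one\otimes\big(2d+(n-2)d^\perp\big),
\end{align*}
while $\{x_{[n]},y_{[n]}\}=f+n\one\otimes(d_5+d_6+nd_7)$. The $22$ equations of~\cite{FGK} express the same condition $J=0$ in the basis $x_i,y_i$. The four equations there read $E_1=E_2=0$, where
\[
E_1=\alpha d+\beta\big(d+(n-2)d^\perp\big),\qquad E_2=\alpha d^\perp+\beta\big(2d+(n-3)d^\perp\big),
\]
and~\eqref{O} is the equivalent system $E_1-E_2=2E_1+(n-2)E_2=0$.
\end{Remark}

\subsection{Algebras for the doubled standard representation}

\begin{proof}[Proof of Theorem~\ref{thB}]
Let $Z=0$. Then $f=0$, so the first equation in~\eqref{L1} forces $e=0$. Hence every Lie orbifold algebra map has zero linear part. In Theorem~\ref{thm:off} we have $m=0$ and $\tau=0$. The maps with $t=0$ form a family with the three free parameters $(\ell,c)\in U\times\CC$. A nonzero linear part means $\ell\neq0$, which forces $t=0$ by~\eqref{O}.
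\end{proof}

The sum in Definition~\ref{def:tri} vanishes if $p$ or $q$ is replaced by $\one$. The three-parameter family is therefore given by the relations
\[
[\bar u_i,\bar u'_j]=-\omega(u,u')\big(\bar\ell_i+\bar\ell_j+c\big)s_{ij}+\omega(\ell,u)\,\omega(\ell,u')\sum_{k\neq i,j}\big((ijk)-(kji)\big),\qquad i\neq j,
\]
together with $\sum_i\bar u_i=0$. For $\ell=-\frac n2(a^\perp x+b^\perp y)$ these are the relations of~\cite[Theorem~6.4]{FGK}, and $\ell=0$ gives the rational Cherednik algebra $H_{0,c}$.

\subsection{Two further consequences}

The proofs of the main theorems are now complete. The first corollary below answers the question in~\cite[Remark~6.6]{FGK}, and shows that Theorem~\ref{thB} needs no hypothesis on the support. The second confirms the dimensions conjectured in~\cite[Section~7.1]{FGK}.

\begin{Corollary}
Every Drinfeld orbifold algebra map for $S_n$ $(n\geq3)$ acting on $\hh^*\oplus\hh$ has linear part supported only off the identity.
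\end{Corollary}

\begin{proof}
By Proposition~\ref{prop:pre}, $\kappa^L=\kappa_1^L+\kref^L$. Since $\omega_{ij}(\,\cdot\,,\rho_{ij})=0$, the identity component of~\eqref{c3} reads $\phi(\kappa_1^L,\kappa_1^L)=0$. So $\kappa_1^L$ is itself a Lie orbifold algebra map, and it vanishes by Theorem~\ref{thB}.
\end{proof}

\begin{Corollary}
For every $n\geq3$, the projective varieties defined by the equations in parts $(1)$ and $(2)$ of Theorem~$\ref{thA}$ have dimensions seven and four, respectively.
\end{Corollary}

\begin{proof}
We work with the affine cones. Equations~\eqref{O} define a union of four linear subspaces, of dimensions $5$, $4$, $4$, and $3$.

Now consider \eqref{L1}--\eqref{L3}. The locus $f\neq0$ is covered by two open sets, on each of which $f$ and a fixed $z$ form a basis of $Z$. There $e$, $f$, $D_z$, $t$, $c$ determine the other parameters. If $e=0$, this leaves at most $8$ dimensions. If $e\neq0$, then $c=0$ and $\im D_z\subseteq\CC e$, which leaves at most $7$.

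If $f=0$, then $e=0$ and $\tau$ is free. In a suitable basis of $Z$, equation~\eqref{L3} says that $D$ is a pair of $2\times2$ matrices with $[M,N]=0$ if $\{\,,\}=0$, and with $[M,N]=N$ otherwise. Commuting pairs have dimension $6$, or $4$ if traceless. In a pair of the second kind, either $N=0$, or $N$ is nonzero nilpotent and $M$ ranges over a coset of its centralizer. Such pairs have dimension $4$, or $3$ if traceless, and the choice of $\{\,,\}$ adds $2$. Finally, $t$ and $c$ are free if $D$ is traceless and vanish otherwise. The locus $f=0$ thus has dimension $\max(6+1,\,5+3)=8$.
\end{proof}

\end{document}
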